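\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\numberwithin{equation}{section}
\title{Boundary Loops and the Projectivity of Kähler Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jiang and Li: if a compact Kähler manifold \(M\) fibres over a smooth projective variety and the loops in a general fibre form a virtually abelian subgroup of \(\pi_1(M)\), then \(\pi_1(M)\) is projective. As they observed, this theorem and the abelianity theorem for special manifolds imply that all Kähler groups are projective. We work over the smooth locus of the fibration and compactify only at the last step, by means of cyclic covers. The proof uses no stacks, gerbes or perverse sheaves.
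\end{abstract}

\section{Introduction}\label{sec:intro}

The fundamental groups of connected compact Kähler manifolds are known as \emph{Kähler groups}, and those of smooth connected complex projective varieties as \emph{projective groups}. The question whether the two classes coincide goes back to Johnson and Rees \cite[p.~463]{JR87}. Baues and Riesterer settled it for virtually abelian groups \cite[Theorem~1.4]{BR11}. Claudon settled it for linear groups \cite{Cla18}, after Campana, Claudon and Eyssidieux had done so up to finite index \cite[Theorem~0.2]{CCE14}.

By a \emph{fibration} we mean a holomorphic map with connected fibres from a connected compact Kähler manifold onto a smooth connected complex projective variety. Jiang and Li proved the following result \cite[Theorem~A]{JL26}. Our purpose is to give a simpler proof.

\begin{theoremA}
Let \(f\colon M\to B\) be a fibration with general smooth fibre \(F\). Suppose that the image \(K\) of \(\pi_1(F)\) in \(G=\pi_1(M)\) is virtually abelian. Then \(G\) is projective.
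\end{theoremA}

We recall how they deduce the answer to the question of Johnson and Rees. The algebraic reduction of a connected compact Kähler manifold \(X\) is represented by a fibration \(M\to B\), where \(M\) is a modification of \(X\). Campana showed that its very general fibre is special \cite[Theorem~2.39]{Cam04}. The abelianity theorem, from a preprint of OpenAI \cite[Theorem~1.1]{OAI26a}, states that every special connected compact Kähler manifold has virtually abelian fundamental group. Thus Theorem~A applies to \(\pi_1(M)\simeq\pi_1(X)\).

\begin{corollaryB}
Every Kähler group is projective.
\end{corollaryB}

The cases \(\dim X=3\) and \(a(X)=\dim X-1\) are due to Claudon, Höring and Lin \cite[Theorem~1.2 and Corollary~1.5]{CHL19}. The general case depends on the abelianity theorem here exactly as it does in \cite{JL26}. That theorem plays no part in the proof of Theorem~A.

Jiang and Li pass to a neat model, form a root stack over its base, and algebraize a finite gerbe over this stack. They realize the fundamental group of the gerbe projectively with the help of Gabber's theorem on the Brauer group. The abelian part of \(K\) is then treated by Saito's decomposition theorem, descended to the stack, together with semisimplicity of monodromy and the theorem of the fixed part. Much of this work serves to identify a variation of Hodge structure that extends across the discriminant.

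We extend no variation across the discriminant. Instead we keep track of the loops that surround punctures of holomorphic discs, which we call boundary loops. Section~\ref{sec:loops} shows that killing finitely many boundary loops in a quasi-projective group gives a projective group, provided that all the others become torsion. Section~\ref{sec:bundles} makes \(K\) free abelian by replacing \(M\) with a modification of a projective bundle over \(M\). Over the smooth locus \(U\subset B\), Section~\ref{sec:degenerations} constructs a crossed homomorphism with values in the whole first homology of \(F\) and computes it on boundary loops by Zariski's lemma. Section~\ref{sec:abelian} constructs an abelian scheme over \(U\) with the same first homology. In Section~\ref{sec:proof} we apply the criterion to this abelian scheme and embed \(G\) with finite index in the resulting projective group. This final embedding is modelled on \cite[Lemma~6.1]{JL26}.

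The outside results needed are the Lefschetz theorem for open varieties, the existence of Artin neighbourhoods, the Grauert--Remmert extension theorem and the algebraicity of polarized families of abelian varieties. Each is stated where it is used. We also use resolution of singularities and the bimeromorphic invariance of the fundamental group of compact complex manifolds without further comment.

\section{Boundary loops and cyclic covers}\label{sec:loops}

Write \(\mathbb D\) for a disc centred at \(0\in\mathbb C\), which we shrink when necessary, and \(\mathbb D^*=\mathbb D\setminus\{0\}\). Let \(U\) be a nonempty smooth Zariski-open subset of an irreducible compact complex space \(X\). An \emph{arc} of \(U\) is a holomorphic map \(\delta\colon\mathbb D^*\to U\) that extends holomorphically to \(\mathbb D\to X\). Its restriction to a positively oriented circle defines a conjugacy class in \(\pi_1(U)\), whose elements we call \emph{boundary loops}.

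Substituting \(z^k\) for \(z\) shows that positive powers of boundary loops are boundary loops. An arc lifts to every proper modification of \(X\) that is an isomorphism over \(U\), and in particular to the closure of the graph of a meromorphic map that is holomorphic on \(U\). Hence the boundary loops of a smooth quasi-projective variety do not depend on its projective compactification, and morphisms of such varieties preserve them. If \(X\) is smooth, then \(\pi_1(U)\to\pi_1(X)\) is surjective and kills every boundary loop. By transversality, its kernel is normally generated by finitely many boundary loops, namely the meridians of the divisorial components of \(X\setminus U\).

The first step of the next proof reduces the statement to the projectivity of the orbifold fundamental group of a simple normal crossings pair. This was recently obtained from projective bundles over stacks \cite[Lemma~7.1]{OAI26b}, \cite[Lemma~6]{HW26}. We prove it directly, using the equations of Kawamata's covering \cite[Theorem~17]{Kaw81}. Covers branched along ample divisors were used to construct projective groups by Catanese, Kollár and Nori \cite{CK92}.

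We need the theorems of Bertini and Lefschetz in the following form \cite[Part~II, \S1.1]{GM88}. Let \(X\) be a smooth connected quasi-projective variety of dimension at least three, and let \(X\to\mathbb P^r\) be a morphism with finite fibres, not necessarily proper. Then the preimage of a general hyperplane is smooth and connected, and its inclusion in \(X\) is an isomorphism on fundamental groups.

\begin{proposition}\label{prop:criterion}
Let \(U\) be a smooth connected quasi-projective variety, and let \(L\) be the normal closure in \(\pi_1(U)\) of finitely many boundary loops. If every boundary loop has finite order in \(E=\pi_1(U)/L\), then \(E\) is projective.
\end{proposition}

\begin{proof}
Replacing \(U\) by \(U\times\mathbb P^2\) changes neither the fundamental group nor the set of boundary loops, so we may assume \(n=\dim U\geq2\). Choose a smooth projective compactification \(B\) with simple normal crossings boundary \(\Delta=\sum_i\Delta_i\), and let \(\gamma_i\) be a meridian of \(\Delta_i\). For an arc \(\delta\), put \(a_i(\delta)=\operatorname{ord}_0\delta^*\Delta_i\). Local coordinates at \(\delta(0)\) show that the loop of \(\delta\) is a product of conjugates of the elements \(\gamma_i^{a_i(\delta)}\), one for each \(i\).

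Fix finitely many arcs whose loops normally generate \(L\). If for one of them \(\delta(0)\) lies on \(k\geq2\) components of \(\Delta\), blow up this point. The old boundary pulls back to the new reduced boundary plus \(k-1\) times the exceptional divisor. Thus \(\sum_i a_i\) decreases for this arc and increases for none of the others. After finitely many blowups, the loop of each chosen arc is trivial or conjugate to a power of a single \(\gamma_i\). If \(m_i\) is the order of \(\gamma_i\) in \(E\), it follows that
\begin{equation}\label{eq:L}
 L=\langle\!\langle\,\gamma_i^{m_i}\text{ for all }i\,\rangle\!\rangle .
\end{equation}

Let \(s_i\) be the canonical section of \(\mathcal O_B(\Delta_i)\). Choose a line bundle \(\mathcal A\) on \(B\) such that every \(\mathcal A^{m_i}(-\Delta_i)\) is very ample. For each \(i\), choose successively general sections \(h_{i0},\dots,h_{in}\) of \(\mathcal A^{m_i}(-\Delta_i)\). These \(n+1\) sections have no common zero, and none vanishes identically on a component of \(\Delta\). In the total space of a direct sum of copies of \(\mathcal A\), the equations
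\begin{equation}\label{eq:roots}
 y_{ij}^{m_i}=s_ih_{ij}\qquad(\text{all }i,\ 0\leq j\leq n)
\end{equation}
define a finite, hence projective, \(B\)-scheme \(B'\). Let \(U'\) be its part over \(U\).

We claim that \(U'\) is smooth and connected and that \(\pi_1(U')\to\pi_1(U)\) is an isomorphism. Adjoin the roots one at a time, and suppose that the finite cover \(W\to U\) obtained so far has these properties. Let \(X\) be the total space of the pullback of \(\mathcal A\) to \(W\), with tautological section \(y\). Since \(s_i\) has no zero on \(U\), the sections
\[
 y^{m_i}\quad\text{and}\quad s_ih,\qquad h\in H^0\bigl(B,\mathcal A^{m_i}(-\Delta_i)\bigr),
\]
define a morphism from \(X\) to a projective space. Its fibres are finite: the ratios of the sections \(s_ih\) determine the point of \(U\), and the remaining coordinate then determines \(y^{m_i}\). The next cover, given by \(y^{m_i}=s_ih_{ij}\), is the preimage of a general hyperplane. Since \(\dim X\geq3\) and \(\pi_1(X)=\pi_1(W)\), the Lefschetz theorem proves the claim. We identify \(\pi_1(U')\) with \(\pi_1(U)\).

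Every boundary loop of \(U'\) lies in \(L\). Indeed, an arc of \(U'\) projects to an arc \(\delta\) of \(U\). Given \(i\), choose \(j\) with \(h_{ij}(\delta(0))\neq0\). The section \(\delta^*(s_ih_{ij})\) vanishes to order \(a_i(\delta)\) and has an \(m_i\)-th root on \(\mathbb D^*\). Hence \(m_i\) divides \(a_i(\delta)\).

Conversely, each \(\gamma_i^{m_i}\) is a boundary loop of \(U'\). Take a disc \(\delta\) transverse to \(\Delta_i\) at a point lying on no other component of \(\Delta\) and on none of the divisors \(h_{kj}=0\). Along \(z\mapsto\delta(z^{m_i})\), the right side of each equation in \eqref{eq:roots} with first index \(i\) is \(z^{m_i}\) times a unit, and every other right side is a unit. The equations therefore have holomorphic solutions on \(\mathbb D\), which give the required arc of \(U'\subset B'\).

By \eqref{eq:L}, the boundary loops of \(U'\) normally generate exactly \(L\). Any smooth projective compactification of \(U'\) thus has fundamental group \(E\).
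\end{proof}

\section{Projective bundles and finite covers of the fibre}\label{sec:bundles}

Let \(f\colon M\to B\) be a fibration, and let \(U\subset B\) be a dense Zariski-open subset over which \(f\) is smooth. Fix a base point on a fibre \(F\) over \(U\). For the rest of the paper we write
\[
 M_U=f^{-1}(U),\qquad H=\pi_1(M_U),\qquad P=\pi_1(U),\qquad G=\pi_1(M).
\]
Let \(N\) and \(K\) be the images of \(\pi_1(F)\) in \(H\) and \(G\). The homotopy sequence gives \(H/N=P\). Since \(H\to G\) is surjective, \(K\) is normal in \(G\) and does not depend on the choice of \(U\) or \(F\).

We show that \(F\) can be replaced by a finite cover without changing \(G\). The lemma is a form of Serre's argument that iterated extensions of free groups are good \cite[Ch.~I, \S2.6]{Ser94}. The proposition adapts the no-name lemma of invariant theory \cite{BK85}.

\begin{lemma}\label{lem:artin}
One can choose \(U\) so that every subgroup of finite index in \(N\) contains \(H'\cap N\) for some normal subgroup \(H'\) of finite index in \(H\).
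\end{lemma}

\begin{proof}
By Artin's theorem \cite[Proposition~3.3]{Art73}, every smooth connected variety has a dense Zariski-open subset \(U\) admitting a tower \(U=U_r\to\dots\to U_0=\{\mathrm{pt}\}\) of topological fibre bundles whose fibres are smooth connected affine curves. Choose such a subset in the smooth locus of \(f\). All the \(U_k\) are aspherical. The kernels \(N_k\) of the maps \(H\to\pi_1(U_{r-k})\) therefore form a chain \(N=N_0\subset\dots\subset N_r=H\) with finitely generated free quotients. In particular each \(N_k\) is finitely generated, and \(N_k=N_{k-1}\rtimes C_k\) for a free group \(C_k\).

Let \(S_0\subset N_0\) have finite index. Given \(S_{k-1}\) of finite index in \(N_{k-1}\), choose a characteristic subgroup \(S'_{k-1}\) of finite index in \(N_{k-1}\) contained in \(S_{k-1}\), and put \(S_k=S'_{k-1}\rtimes C_k\). Then \(S_k\) has finite index in \(N_k\) and \(S_k\cap N_{k-1}\subset S_{k-1}\). Take for \(H'\) the intersection of the conjugates of \(S_r\).
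\end{proof}

\begin{proposition}\label{prop:reduction}
Let \(A\subset K\) have finite index. There are a fibration \(f_1\colon M_1\to B_1\) and an isomorphism \(\pi_1(M_1)\simeq G\) under which the fundamental group of a general fibre of \(f_1\) maps into \(A\).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:artin} to the preimage of \(A\) in \(N\), and put \(\Gamma=H/H'\). The image of \(H'\cap N\) in \(G\) is normal and contained in \(A\). After blowing up \(M\) outside \(M_U\), we may assume that \(M\setminus M_U\) is a simple normal crossings divisor.

By the theorem of Grauert and Remmert \cite{GR58}, a finite étale cover of a dense Zariski-open subset of a complex manifold extends uniquely to a finite branched cover with normal total space. The \(\Gamma\)-cover of \(M_U\) thus extends to \(\nu\colon M'\to M=M'/\Gamma\). Locally on \(M\), each component of \(M'\) is a finite quotient of a Kummer cover \(w_i^e=z_i\), where the \(z_i\) define the boundary components. Hence \(\mathcal E=\nu_*\mathcal O_{M'}\) is locally a direct summand of a free module, and so is a vector bundle. Its bundle of lines \(\mathbb P(\mathcal E)\) is a compact Kähler manifold with fundamental group \(G\).

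Let \(\mathbb P=\mathbb P(\mathbb C^\Gamma)\) be the projectivized regular representation. The homomorphism
\[
 \nu^*\mathcal E\longrightarrow\mathcal O_{M'}\otimes\mathbb C^\Gamma,\qquad
 \phi\longmapsto(\phi\circ\gamma^{-1})_{\gamma\in\Gamma},
\]
is \(\Gamma\)-equivariant and is an isomorphism over \(M_U\). Projectivizing and dividing by \(\Gamma\) gives a bimeromorphic map \(\mathbb P(\mathcal E)\dashrightarrow(M'\times\mathbb P)/\Gamma\) over \(M\).

Let \(M'\to B'\to B\) be the Stein factorization of \(f\circ\nu\). The space \(B'\) is finite over \(B\), hence projective, and \(\Gamma\) acts on it. A fibre \(F'\) of \(M'\to B'\) lying over \(U\) is a component of the preimage of a smooth fibre of \(f\). Its fundamental group maps into \(H'\cap N\), and hence into \(A\). Since \(\Gamma\) acts faithfully on \(\mathbb P\), it acts freely on a dense Zariski-open subset of \(B'\times\mathbb P\). Therefore
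\[
 (M'\times\mathbb P)/\Gamma\longrightarrow(B'\times\mathbb P)/\Gamma
\]
has projective target and has such a manifold \(F'\) as its general fibre.

Take a projective resolution \(B_1\) of the target. Blow up \(\mathbb P(\mathcal E)\) to obtain a compact Kähler manifold \(M_1\) on which the maps to \((M'\times\mathbb P)/\Gamma\) and to \(B_1\) are holomorphic. The projection to \(M\) identifies \(\pi_1(M_1)\) with \(G\). A general fibre of \(f_1\colon M_1\to B_1\) is a modification of \(F'\), and its map to \(M\) factors through \(F'\). It is therefore connected and its fundamental group maps into \(A\). Since \(B_1\) is normal, all fibres of \(f_1\) are connected.
\end{proof}

\section{Degenerations and crossed homomorphisms}\label{sec:degenerations}

Let \(f\colon M\to B\) be any fibration and \(U\) any dense Zariski-open subset over which it is smooth. Arcs of \(M_U\) are taken with respect to the compactification \(M\). Put
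\[
 d=\dim F,\qquad \Lambda=H_1(F,\mathbb Z)/\text{torsion},\qquad
 \Lambda_{\mathbb Q}=\Lambda\otimes\mathbb Q,\qquad V=\Lambda\otimes\mathbb R .
\]
The group \(P\) acts on these by monodromy, and \(H\) acts through \(P\). Let \(\mathcal V\) be the local system on \(U\) with fibre \(V\).

An arc \(\beta\) of \(U\) defines a smooth family \(Z^*=M_U\times_U\mathbb D^*\). Take an embedded resolution of its closure in \(M\times\mathbb D\) and shrink the disc. We obtain a Kähler manifold \(Z\) with holomorphic maps
\[
 u\colon Z\to M,\qquad g\colon Z\to\mathbb D,\qquad f\circ u=\beta\circ g,
\]
such that \(g\) is proper, \(g^{-1}(\mathbb D^*)=Z^*\), and \(g^*(0)=\sum_jn_jD_j\) has simple normal crossings support. The central fibre is connected by Stein factorization. We call \(Z\) the \emph{degeneration along \(\beta\)}. The second part of the next lemma is the argument of Zariski's lemma \cite[Ch.~III, Lemma~8.2]{BHPV04}.

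\begin{lemma}\label{lem:zariski}
\textup{(a)} Every boundary loop of \(U\) has a positive power that is the image of a boundary loop of \(M_U\).

\textup{(b)} Every class in \(H^1(Z^*,\mathbb R)\) has the form \(\theta_0|_{Z^*}+g^*\tau\) with \(\theta_0\in H^1(Z,\mathbb R)\) and \(\tau\in H^1(\mathbb D^*,\mathbb R)\).
\end{lemma}

\begin{proof}
The map \(u\) sends a disc transverse to \(D_1\) at a general point to an arc of \(M_U\). The loop of this arc maps to the \(n_1\)-th power of the loop of \(\beta\), up to conjugacy. Since \(H\to P\) is surjective, this proves (a).

For (b), use the Gysin sequence
\[
 H^1(Z,\mathbb R)\longrightarrow H^1(Z^*,\mathbb R)
 \xrightarrow{\ \operatorname{res}\ }\bigoplus_j\mathbb R D_j
 \longrightarrow H^2(Z,\mathbb R),
\]
whose last map sends a divisor to its class. A suitable class pulled back from \(\mathbb D^*\) has residue \(\sum_jn_jD_j\). Subtracting a real multiple of it, we may assume that the residue \(D=\sum_jr_jD_j\) of the given class satisfies \(\min_jr_j=0\). Suppose that \(D\neq0\). By connectedness, some \(D_k\) with \(r_k=0\) meets the support of \(D\). For a Kähler form \(\eta\) on \(Z\), we then have
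\[
 \int_{D_k}[D]\smile[\eta]^{d-1}=\sum_{j\neq k}r_j\int_{D_j\cap D_k}\eta^{d-1}>0 .
\]
But \([D]=0\) by exactness. Hence \(D=0\), and the class extends to \(Z\).
\end{proof}

The existence of the class \(c\) below is the argument of Blanchard and Deligne \cite{Bla56,Del68}. We normalize this class by integration along the fibres, and the normalization controls its values on all boundary loops. This takes the place of the decomposition theorem in \cite[Proposition~4.1]{JL26}.

\begin{proposition}\label{prop:cocycle}
There is a map \(t\colon H\to\Lambda_{\mathbb Q}\) with \(t(hh')=t(h)+h\,t(h')\) such that

\textup{(a)} the composite \(\pi_1(F)\to H\to\Lambda_{\mathbb Q}\) sends each loop to its homology class;

\textup{(b)} \(t(\mu)\in(\mu-1)\Lambda_{\mathbb Q}\) for every boundary loop \(\mu\) of \(M_U\).
\end{proposition}

\begin{proof}
It suffices to prove the statement with \(V\) in place of \(\Lambda_{\mathbb Q}\). Indeed, a \(\mathbb Q\)-linear retraction \(\mathbb R\to\mathbb Q\) induces an \(H\)-equivariant retraction \(V\to\Lambda_{\mathbb Q}\), and composing with it preserves all the conditions.

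Choose a Kähler form \(\omega\) on \(M\) with \(\int_F\omega^d=1\). Multiplication by \(\omega^d\) followed by integration along the fibres defines maps
\[
 I\colon H^k(M_U,f^*\mathcal V)\longrightarrow H^k(U,\mathcal V),\qquad I\circ f^*=\operatorname{id}.
\]
The Leray spectral sequence gives an exact sequence
\[
 H^1(M_U,f^*\mathcal V)\longrightarrow H^1(F,V)^P\longrightarrow
 H^2(U,\mathcal V)\xrightarrow{\ f^*\ }H^2(M_U,f^*\mathcal V).
\]
The last map is injective, so the identity in \(H^1(F,V)^P=\operatorname{End}_P(V)\) lifts to a class \(c\in H^1(M_U,f^*\mathcal V)\). Replacing \(c\) by \(c-f^*I(c)\), we arrange that \(I(c)=0\). Let \(t\) be a crossed homomorphism representing \(c\) in \(H^1(H,V)=H^1(M_U,f^*\mathcal V)\). Since \(\pi_1(F)\) acts trivially on \(V\), condition (a) holds.

Let \(\mu\) be the loop of an arc \(\delta\) of \(M_U\). To prove (b), we must show that \(\xi(t(\mu))=0\) for every \(\mu\)-invariant linear form \(\xi\) on \(V\). Let \(Z\) be the degeneration along \(\beta=f\circ\delta\). The form \(\xi\) defines a morphism of local systems \(\beta^*\mathcal V\to\mathbb R\) on \(\mathbb D^*\), and hence a class
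\[
 \theta=\xi(u^*c)\in H^1(Z^*,\mathbb R).
\]
Write \(\theta=\theta_0|_{Z^*}+g^*\tau\) as in Lemma~\ref{lem:zariski}(b). Let \(C\subset\mathbb D^*\) be a circle about the origin. The cycle \(g^{-1}(C)\) bounds in \(Z\), and \(u^*\omega\) is a closed form on all of \(Z\). Thus \(\theta_0\) contributes nothing to the middle integral in
\[
 \int_C\tau=\int_{g^{-1}(C)}\theta\smile[u^*\omega]^d
 =\int_C\xi\bigl(\beta^*I(c)\bigr)=0 .
\]
It follows that \(\tau=0\), so \(\theta\) extends to \(Z\). The section \(\sigma(z)=(\delta(z),z)\) of \(Z^*\to\mathbb D^*\) extends to a map \(\mathbb D\to Z\), because \(\delta\) extends to \(\mathbb D\to M\). Hence \(\sigma(C)\) bounds a disc in \(Z\), and \(\xi(t(\mu))=\int_{\sigma(C)}\theta=0\).
\end{proof}

\section{Real polarizations and abelian schemes}\label{sec:abelian}

We keep the notation of Section~\ref{sec:degenerations}. The local system \(\mathcal V\) underlies an integral variation of Hodge structure of types \((-1,0)\) and \((0,-1)\), with lattice \(\Lambda\). If \(d\geq1\), the form \((x,y)\mapsto\int_Fx\wedge y\wedge\omega^{d-1}\) on \(H^1(F,\mathbb R)\) induces a flat real polarization \(q\) of \(\mathcal V\).

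Campana, Claudon and Eyssidieux showed that such a variation acquires a rational polarization after its Hodge filtration is moved by a suitable flat automorphism \cite[Theorem~1.1]{CCE14}. Below we obtain the automorphism as a square root. We then use the following consequence of Borel's extension theorem \cite{Bor72}, \cite[(4.4.3)]{Del71}. On a smooth quasi-projective variety, every torsion-free integral variation of types \((-1,0)\) and \((0,-1)\) with a rational polarization is the first homology of an abelian scheme that is projective over the base.

\begin{proposition}\label{prop:abelian}
There is a smooth connected quasi-projective variety \(J\) with \(\pi_1(J)=\Lambda\rtimes P\) and with the following properties.

\textup{(a)} If \(\ell\) is a boundary loop of \(U\), then \((0,\ell)\) is a boundary loop of \(J\).

\textup{(b)} If \((\lambda,\ell)\) is a boundary loop of \(J\), then \(\ell\) is a boundary loop of \(U\) and \(\lambda\in(\ell-1)\Lambda_{\mathbb Q}\).
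\end{proposition}

\begin{proof}
If \(\Lambda=0\), take \(J=U\). Suppose that \(\Lambda\neq0\). The space of \(P\)-invariant alternating forms on \(V\) is defined over \(\mathbb Q\), so it contains a rational form \(q'\) arbitrarily close to \(q\). Write \(q'(x,y)=q(Sx,y)\). The endomorphism \(S\) is close to the identity and commutes with \(P\). Since both forms are alternating, \(q(Sx,y)=q(x,Sy)\). The square root \(T=S^{1/2}\) given by the binomial series has the same three properties, and therefore
\[
 q'(x,y)=q(Tx,Ty).
\]
Thus \(T\) is a flat real automorphism of \(\mathcal V\), and the inverse image of the Hodge filtration under \(T\) is a variation polarized by \(q'\). Keep the lattice \(\Lambda\), and let \(J\to U\) be the corresponding abelian scheme. Its zero section splits the homotopy sequence and gives \(\pi_1(J)=\Lambda\rtimes P\).

The zero section and the projection are morphisms, so they preserve boundary loops. This proves (a) and the first assertion of (b). For the second, extend \(J\to U\) to a morphism \(\bar J\to B\) from a smooth projective compactification. This is a fibration whose part over \(U\) is \(J\). Let \(t_J\) be the crossed homomorphism attached to it by Proposition~\ref{prop:cocycle}. From \((\lambda,\ell)=(\lambda,1)(0,\ell)\) we obtain
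\[
 \lambda=t_J(\lambda,\ell)-t_J(0,\ell).
\]
Both \((\lambda,\ell)\) and \((0,\ell)\) are boundary loops, so both terms lie in \((\ell-1)\Lambda_{\mathbb Q}\).
\end{proof}

\section{Proof of Theorem~A}\label{sec:proof}

We apply Proposition~\ref{prop:criterion} to the variety \(J\) and use the crossed homomorphism to compare the resulting group with \(G\).

\begin{proof}[Proof of Theorem~A]
The group \(K\) is finitely generated and virtually abelian, so it has a free abelian subgroup of finite index. By Proposition~\ref{prop:reduction}, we may assume that \(K\) itself is free abelian. Choose a dense Zariski-open subset \(U\subset B\) over which \(f\) is smooth.

The kernel \(R\) of \(H\to G\) is normally generated by finitely many boundary loops \(\mu_1,\dots,\mu_s\) of \(M_U\). Their images \(\ell_1,\dots,\ell_s\) in \(P\) are boundary loops of \(U\) and normally generate \(L=f_*(R)\). Put
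\[
 Q=P/L=H/NR=G/K,\qquad
 \Lambda_L=\Lambda\Big/\sum_{\ell\in L}(\ell-1)\Lambda,\qquad
 E=\Lambda_L\rtimes Q .
\]
Every boundary loop of \(M_U\) lies in \(R\). By Lemma~\ref{lem:zariski}(a), every boundary loop of \(U\) therefore has a positive power in \(L\).

We first show that \(E\) is projective. It is the quotient of \(\pi_1(J)=\Lambda\rtimes P\) by the normal closure of the elements \((0,\ell_j)\), which are boundary loops by Proposition~\ref{prop:abelian}(a). Any boundary loop of \(J\) projects to a boundary loop of \(U\), and so has a positive power \((\lambda,\ell)\) with \(\ell\in L\). This power is again a boundary loop. By Proposition~\ref{prop:abelian}(b), a positive multiple of \(\lambda\) lies in \((\ell-1)\Lambda\), so \(\lambda\) is torsion in \(\Lambda_L\). Hence every boundary loop of \(J\) has finite order in \(E\), and Proposition~\ref{prop:criterion} gives a smooth connected projective variety \(Y_0\) with \(\pi_1(Y_0)\simeq E\).

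Now let \(t\colon H\to\Lambda_{\mathbb Q}\) be the crossed homomorphism of Proposition~\ref{prop:cocycle} for \(f\). The group \(H\) is finitely generated, since \(N\) and \(P\) are. Clearing finitely many denominators gives an integer \(m>0\) with
\[
 mt(H)\subset\Lambda,\qquad mt(\mu_j)\in(\ell_j-1)\Lambda\quad(1\leq j\leq s).
\]
The homomorphism \(H\to\Lambda\rtimes P\to E\) defined by \(h\mapsto(mt(h),f_*h)\) kills every \(\mu_j\). It therefore induces a homomorphism \(\Phi\colon G\to E\) over \(Q\). If \(k\in K\) is the image of \(\alpha\in\pi_1(F)\), then
\begin{equation}\label{eq:fibre}
 \Phi(k)=(m[\alpha],1).
\end{equation}
The image of \(\Phi\) thus contains \(m\Lambda_L\) and surjects onto \(Q\), so it has finite index in \(E\).

It remains to show that \(\Phi\) is injective. Its kernel lies in \(K\). Since \(K\) is free abelian, \(\pi_1(F)\to K\) factors through a homomorphism \(\Lambda\to K\), which is equivariant for the conjugation action of \(H\) on \(K\). The subgroup \(R\) acts trivially on \(K\subset G\), so this homomorphism factors through \(\Lambda_L\). It sends the element \(m[\alpha]\) in \eqref{eq:fibre} to \(k^m\). If \(\Phi(k)=1\), then \(k^m=1\), and hence \(k=1\).

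The connected finite étale cover of \(Y_0\) corresponding to \(\Phi(G)\) is a smooth projective variety with fundamental group \(G\).
\end{proof}

\end{document}
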